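\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hq}{/\!\!/}
\newcommand{\step}[2]{\medskip\noindent\textbf{STEP #1 (#2).}}

\title{Braiding Vineyards in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

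\begin{document}
\maketitle

\begin{abstract}
Chambers, Fillmore, Stephenson and Wintraecken proved that every link in $\R^3$ appears, together with some spurious components, in the closed vineyard of a periodic family of distance functions. When the circle of parameters is replaced by a $k$-manifold, the vineyard becomes a $k$-dimensional object of codimension two. The matching notion in knot theory is a $k$-dimensional braid, that is, a family of complex polynomials. We ask which of these braids are vineyards.

We answer this for generic braids, in every dimension $k$ and every homological degree $l\ge1$: a generic braid is a vineyard if and only if no three of its strands meet. In that case it is the entire vineyard of a family of distance functions on a smooth convex hypersurface. The obstruction at a triple point is a class in the third homology of $\GL_3$ of a finite field. We single out two consequences.
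\begin{itemize}
\item Every oriented surface link in $\R^4$ is a closed vineyard over the round $2$-sphere, without spurious components, in every degree $l\ge0$. In degrees $l\ge 1$, every closed oriented $3$-manifold is a closed vineyard over the round $3$-sphere.
\item In degrees $l\ge1$, all generic braids over a closed $k$-manifold are vineyards precisely when $k\le3$. In degree zero this already fails over the $3$-sphere.
\end{itemize}
\end{abstract}

\section{Introduction}

Persistent homology and knot theory meet in the study of vineyards. A continuous family of functions has a continuous family of persistence diagrams \cite{CEH}, and the trace of the points of these diagrams is called a vineyard \cite{CEM}. If the parameter runs around a circle, and the points neither collide nor reach the diagonal, the vineyard is a closed braid. By Alexander's theorem \cite{Alexander} every link is a closed braid, and Chambers, Fillmore, Stephenson and Wintraecken \cite{CFSW} turned this into a theorem about persistence. For every link and all $0\le l\le d-3$, they construct a submanifold $\M\subset\R^d$ and a loop $\gamma$ such that the $l$-vineyard of the distance from $\gamma(t)$, restricted to $\M$, contains the link as a sublink.

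Many families of interest have more than one parameter. The directional transform of a shape in $\R^3$ is indexed by a $2$-sphere, and the radial transform \cite{Onus} by the whole ambient space. Vineyards over general parameter spaces are studied in \cite{Hickok,GM,HPW}. With two or more parameters, collisions of points can no longer be perturbed away, and they are closely tied to the monodromy observed in \cite{Cerri,Arya}. For example, for a generic plane curve, a small loop shows monodromy only if it surrounds a point at which two pairs of critical values coincide \cite{Singular}. Knot theory has objects of the same kind, namely the surface braids of Viro and Kamada \cite{Kamada,KamadaBook} and their analogues in higher dimensions \cite{CK,EF}. To our knowledge it was not known which of them occur as vineyards.

Our first goal is to extend the theorem of \cite{CFSW} to every parameter dimension, and to do so without spurious components. Our second goal is to find the exact limit of such an extension. One might expect that every continuous family of diagrams is a vineyard up to isotopy. This turns out to be false, and the first failure needs four parameters.

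Some terms are needed to state the results; the definitions are in Section~\ref{sec:prelim}. A \emph{braid} over a compact space $B$ is a continuous family of $n$ unordered points in the plane, which are allowed to collide. A \emph{triple point} is a collision of three or more of them. A \emph{cusp} is the generic triple point, modelled on the roots of $z^3+az+b$ for $(a,b)\in\C^2$. For $B\subset\R^e\subset\R^d$, the \emph{radial $l$-vineyard} of $\M\subset\R^d$ over $B$ assigns to $p\in B$ the degree $l$ diagram of the function $|x-p|$ on $\M$.

\begin{theorem}[Every braid without triple points is a vineyard]\label{thm:main}
Let $B\subset\R^e$ be compact and let $P$ be a braid over $B$ without triple points. For all $l\ge1$ and $d\ge e+l+4$ there is a smooth, closed, strictly convex hypersurface $\M\subset\R^d$ whose radial $l$-vineyard over $B$ is isotopic to $P$, for every coefficient field. The same holds for $l=0$ if $P$ is a classical closed braid or a simple surface braid.
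\end{theorem}

\begin{corollary}[Every surface link is a closed vineyard]\label{cor:links}
For every oriented surface link in $\R^4$, and all $l\ge0$ and $d\ge l+7$, there is such an $\M\subset\R^d$ whose radial $l$-vineyard over the unit sphere $\Sp^2$ is ambient isotopic to the link. For every closed oriented $3$-manifold, and all $l\ge1$ and $d\ge l+8$, there is such an $\M$ whose radial $l$-vineyard over $\Sp^3$ is homeomorphic to the manifold.
\end{corollary}

\begin{theorem}[No vineyard contains a cusp]\label{thm:cusp}
No vineyard of a continuous family of functions, in any degree and over any field, contains a braid with a cusp. Moreover, the braid $z^3+az+b$ over the unit sphere $\Sp^3\subset\C^2$, which has no triple points, is not isotopic to any $0$-vineyard.
\end{theorem}

\begin{corollary}[The exact range]\label{cor:range}
Let $l\ge1$ and let $B$ be a closed smooth $k$-manifold. A generic braid over $B$ is isotopic to an $l$-vineyard if and only if it has no triple point. All generic braids over $B$ are isotopic to $l$-vineyards if and only if $k\le3$.
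\end{corollary}

We have not optimized the ambient dimension. For classical links Theorem~\ref{thm:main} removes the spurious components and makes $\M$ convex, but it needs $d\ge l+6$ where \cite{CFSW} needs $d\ge l+3$. We work with ordinary persistence and prescribe the diagram in one degree only.

Several of our tools are borrowed. The three rays at a branch point in Section~\ref{sec:positive}, and the sign that accompanies them, are adapted from the spectral networks of Gaiotto, Moore and Neitzke \cite{GMN}. The passage to distance functions inverts a Moreau envelope \cite{Moreau}. Pairs of flags were placed over the space of polynomials by Kapranov and Schechtman \cite{KS}. The idea that families of functions carry $K$-theoretic obstructions goes back to Hatcher and Wagoner \cite{HW}, and we detect our obstruction by Brauer lifting, following Quillen \cite{Quillen}.

\section{Preliminaries}\label{sec:prelim}

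\subsection{Braids and links in higher dimensions}

We identify a multiset of $n$ points of $\C$ with the monic polynomial having these roots. We write $\Sym^n$ for the space of such polynomials, and $\Conf_n$ for the subspace of those with distinct roots.

\begin{definition}[Braid]
A \emph{braid} over a compact space $B$ is a continuous map $P\colon B\to\Sym^n$, $p\mapsto P_p$. Its \emph{total space} is $\{(p,z):P_p(z)=0\}\subset B\times\C$. A \emph{triple point} is a root of multiplicity at least three. Two braids $P,\tilde P$ are \emph{isotopic} if there is a continuous family of homeomorphisms $h_{p,t}$ of $\C$, for $p\in B$ and $t\in[0,1]$, supported in a common compact set, such that $h_{p,0}=\mathrm{id}$ and $h_{p,1}$ carries the roots of $P_p$ to those of $\tilde P_p$, with multiplicities.
\end{definition}

For $B=\Sp^k$ we regard $\Sp^k\times\C$ as a tubular neighbourhood of $\Sp^k$ in $\R^{k+2}$. Isotopic braids then have ambient isotopic total spaces. A \emph{classical closed braid} is a map $\Sp^1\to\Conf_n$. A \emph{simple surface braid} is a braid over $\Sp^2$ that lies in $\Conf_n$ outside finitely many \emph{branch values}; at each branch value exactly two roots coincide, and a small loop around it exchanges them. We use two published results.

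\begin{theorem}[Viro, Kamada \cite{Kamada,KamadaBook}]\label{thm:kamada}
Every oriented surface link, that is, every closed oriented locally flat PL surface in $\R^4$, is ambient isotopic to the total space of a simple surface braid.
\end{theorem}

\begin{theorem}[Hilden, Lozano, Montesinos \cite{HLM}; see {\cite[Theorem 3.3]{EF}}]\label{thm:HLM}
Every closed oriented $3$-manifold has a simple $3$-fold branched covering map to $\Sp^3$ that lifts to an embedding in $\Sp^3\times\C$. In particular it is the total space of a braid over $\Sp^3$ without triple points.
\end{theorem}

A braid has a \emph{cusp} if, over some $4$-ball in $B$ with complex coordinates $(a,b)$ centred at the origin, it factors continuously as
\[
P_p(z)=\bigl((z-c)^3+a(z-c)+b\bigr)\,Q_p(z),
\]
where $c=c(p)$ and the two factors have no common root. A smooth braid over a closed $k$-manifold is \emph{generic} if, for each $j\le n$, zero is a regular value of
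\[
B\times\C\to\C^j,\qquad (p,z)\mapsto\bigl(P_p(z),P_p'(z),\dots,P_p^{(j-1)}(z)\bigr).
\]
By Sard's theorem, adding almost any fixed polynomial of degree less than $n$ makes a smooth braid generic.

We will use isotopies of three kinds. The first two are orientation preserving affine maps, and maps $x+iy\mapsto\psi_p(x)+i\psi_p(y)$, where $\psi_p$ is a continuous family of increasing homeomorphisms of $\R$. Both can be joined to the identity and cut off outside a compact set (in the second case, one coordinate at a time). The third kind is given by the next lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}[Twisting a pair]\label{lem:twist}
Let $m,w,\tilde w$ be continuous complex functions on a compact space. Suppose that $w$ and $\tilde w$ have the same zeros, and that elsewhere $\tilde w=e^{2\lambda}w$ with $\lambda$ continuous. Then there is an isotopy that carries $m\pm\sqrt w$ to $m\pm\sqrt{\tilde w}$. It is supported in the disc of radius $2\max(|w|,|\tilde w|)^{1/2}$ about $m$, and it is the identity where $\lambda=0$.
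\end{lemma}

To keep track of signs, for $c\in\C\setminus\{0\}$ let $\Lambda(c)\cong\Z$ be the group generated by symbols $[r]$ with $r^2=c$, subject to $[-r]=-[r]$. These groups form a local system on $\C\setminus\{0\}$ with holonomy $-1$, and $\Lambda(c)\otimes\Lambda(c')=\Lambda(cc')$.

\subsection{Persistence and vineyards}

We assume the basics of persistent homology \cite{CSGO}. Let $X$ be a compact space, let $f\colon B\times X\to\R$ be continuous, and put $f_p=f(p,\cdot)$. We use the reduced homology $\tilde H_l(\{f_p\le t\})$ of the sublevel sets, with coefficients in a field. \textbf{Throughout, these modules are assumed to be finite direct sums of interval modules $[\beta,\delta)$.} This holds for Morse functions, for piecewise linear functions, and for the functions that we construct.

We draw the bar $[\beta,\delta)$ as the point $\beta+i\delta\in\C$. The \emph{$l$-vineyard} of $f$ assigns to $p$ the degree $l$ diagram of $f_p$. If all diagrams consist of the same number of finite bars, the vineyard is a braid, by stability \cite{CEH}. In general, we say that a vineyard \emph{contains} a braid $P$ if some braid isotopic to $P$ is, at every $p$, a part of the diagram that is disjoint from the remaining points.

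\section{Vineyards from presentations: an algebraic viewpoint}

In this section we reduce Theorem~\ref{thm:main} to linear algebra. Fix a large number $T$.

\begin{definition}[Presentation]
A \emph{presentation} over $B$ consists of finitely many generators $g$, finitely many relations $r$ (integer combinations of generators), and continuous \emph{times} $a_g,a_r\colon B\to[-T,T]$, such that $a_g\le a_r$ whenever $g$ occurs in $r$. At $p\in B$ it presents the persistence module of abelian groups
\[
V_p(t)=\langle g: a_g(p)\le t\rangle\,/\,\langle r:a_r(p)\le t\rangle,\qquad t<T.
\]
It \emph{presents the braid} $P$ if all roots $\beta+i\delta$ of $P_p$ satisfy $-T<\beta<\delta<T$, and $V_p$ is the direct sum of the corresponding interval modules $\Z[\beta,\delta)$.
\end{definition}

Presentations can be constructed locally.

\begin{lemma}[Gluing presentations]\label{lem:glue}
Let $V_p$, $p\in B$, be persistence modules of abelian groups on $(-\infty,T)$. Suppose that $B$ is covered by open \emph{charts}. Each chart carries a presentation, with generator times less than $T$, and at each of its points $p$ an isomorphism of the presented module with $V_p$. Suppose also that for any charts $O,O'$, any generator $g'$ of $O'$ and any $p_0\in O\cap O'$, there is an integer combination $c$ of generators of $O$ such that, for all $p$ near $p_0$,
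\[
a_g(p)\le a_{g'}(p)\ \text{ for all $g$ occurring in $c$},\qquad\text{and}\qquad g'=c\ \text{ in }V_p(a_{g'}(p)).
\]
Then a single presentation over $B$ presents all the $V_p$.
\end{lemma}

\begin{proposition}[From presentations to convex hypersurfaces]\label{prop:realize}
Let $P$ be a braid over a compact set $B\subset\R^e$, and let $d\ge e+l+4$. Suppose that either
\begin{itemize}
\item $l\ge1$ and $P$ has a presentation, or
\item $l=0$ and $P$ is the $0$-vineyard of a filtration of a finite connected graph, whose vertices and edges enter at times that depend continuously on $p$.
\end{itemize}
Then there is a smooth, closed, strictly convex hypersurface $\M\subset\R^d$ whose radial $l$-vineyard over $B$ is isotopic to $P$, for every coefficient field.
\end{proposition}

Both proofs are in Appendix~\ref{app}. The hypersurface is a small perturbation of an ellipsoid.

\section{Braiding in vineyards}

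Without collisions, a presentation of a braid is easy to find: one takes the direct sum of the bars. This breaks down at a branch point, because the two bars are exchanged around it. The proof of Theorem~\ref{thm:main} repairs the direct sum as follows.
\begin{itemize}
\item Near a collision we present the two bars by three generators with $e_0+e_1+e_2=0$. This is a direct sum in each of three sectors, with a change of basis on the rays between them.
\item We squash the diagram towards the diagonal. Then, a short way out along each ray, one bar dies before the other is born, and the change of basis is reduced to a sign.
\item These signs are those of $\sqrt{P_p'(z)}$, so they can be chosen consistently over all of $B$.
\end{itemize}

\subsection{Positive degrees}\label{sec:positive}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $l\ge1$]
By Proposition~\ref{prop:realize}, it suffices to present a braid isotopic to $P$.

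\step{1}{twisting close pairs} By compactness there is $\rho>0$ such that any three roots of any $P_p$, counted with multiplicity, have diameter greater than $20\rho$. Call two roots $m\pm\zeta$ a \emph{close pair} if $|\zeta|\le2\rho$. The discs of radius $4\rho$ about the midpoints of the close pairs are disjoint and contain no other roots.

Write $\zeta^2=|\zeta|^2e^{i\theta}$. Let $\Theta$ be the piecewise linear function that takes the values $0,2\pi,0,2\pi$ at $0,\frac{2\pi}3,\frac{4\pi}3,2\pi$ and satisfies $\Theta(\theta+2\pi)=\Theta(\theta)+2\pi$. Let $\chi$ be a continuous function equal to $1$ on $[0,\rho]$ and to $0$ on $[2\rho,\infty)$. Replace each close pair by $m\pm\tilde\zeta$, where
\[
\tilde\zeta=\zeta\exp\bigl(\tfrac i2\chi(|\zeta|)(\Theta(\theta)-\theta)\bigr),
\]
and leave the other roots in place. By Lemma~\ref{lem:twist} the new braid is isotopic to $P$. For $|\zeta|\le\rho$ we have $\tilde\zeta^2=|\zeta|^2e^{i\Theta(\theta)}$. So $\tilde\zeta$ is real on the three \emph{rays} $\theta=2\pi j/3$, $j\in\Z/3$, and it turns by $\pm\pi$ across each \emph{sector} between them.

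\step{2}{squashing} Choose $C,C'$ with $1\le y+C\le C'$ for all new roots $x+iy$, and choose $\varepsilon>0$ with $\varepsilon C'<\rho/2$. If a root $z$ of $P_p$ was moved to $x+iy$, define the \emph{bar of $z$} to be
\[
[\,x-\varepsilon(y+C),\ x+\varepsilon(y+C)\,).
\]
This applies an orientation preserving affine map to the plane, so the bars form a braid isotopic to $P$. Choose $T$ so that all their endpoints lie in $(-T,T)$.

For $0<|\zeta|\le\rho$, on a ray, the two bars of the pair are translates of each other by $2|\zeta|$, so one is \emph{earlier} and the other \emph{later}. The bar that is earlier on one ray is later on the next. All bars are shorter than $\rho$. Hence, if $|\zeta|>\rho/2$, the earlier bar dies strictly before the later one is born.

\step{3}{a presentation for a pair} Let $|\zeta|<\rho$. In the closed sector between rays $j$ and $j+1$, give the label $e_j$ to the bar that is earlier on ray $j$, and the label $e_{j+1}$ to the other bar. Let $[\beta_j,\delta_j)$ and $[\beta_{j+1},\delta_{j+1})$ be these bars, and put
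\[
\beta_{j+2}=\max(\beta_j,\beta_{j+1}),\qquad \delta_{j+2}=\max(\delta_j,\delta_{j+1}).
\]
On ray $j$, both adjacent sectors assign the earlier bar to the index $j$ and the later bar to the other two indices. So all $\beta_i,\delta_i$ are continuous, also at $\zeta=0$.

Let $J$ be the module with generators $e_i$ at time $\beta_i$, the relation $e_0+e_1+e_2$ at time $\max_i\beta_i$, and the relations $e_i$ at time $\delta_i$. In the sector above, $e_{j+2}$ is eliminated at the moment of its birth, and its death follows from the other relations. So $J$ is the direct sum of the two bars, with generators $e_j$ and $e_{j+1}$.

\step{4}{comparison with the direct sum} Let $\rho/2<|\zeta|<\rho$, and follow the bar of the root $m+\zeta$. In each sector it is generated by its label. If it is the earlier bar on ray $j$, its label is $e_j$ on both sides. If it is the later bar, its label changes between $e_{j-1}$ and $e_{j+1}$. Near the ray, $e_j$ is dead by the time these are born, so $e_{j-1}=-e_{j+1}$. The generator is therefore well defined up to sign, and the two choices form a double cover of the annulus of values of $\zeta$.

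One turn of $\zeta$ crosses six rays, and our bar is the later one on three of them. So the double cover is connected, as is the cover given by the square roots of $2\zeta$. Fix an isomorphism between these two covers. Writing $I(z)$ for the interval module over $\Z$ of the bar of $z$, we obtain
\begin{equation}\label{eq:compare}
J\cong\bigl(I(m+\zeta)\otimes\Lambda(2\zeta)\bigr)\oplus\bigl(I(m-\zeta)\otimes\Lambda(-2\zeta)\bigr).
\end{equation}

\step{5}{gluing} To a simple root $z$ of $P_p$ assign the module $I(z)\otimes\Lambda(P_p'(z))$. To a pair with $|\zeta|<\rho$ assign $J\otimes\Lambda(Q(m))$, where $P_p(z)=((z-m)^2-\zeta^2)Q(z)$. We have $P_p'(m\pm\zeta)=\pm2\zeta\,Q(m\pm\zeta)$, and $Q$ has no zero on the segment between the two roots. So for $\rho/2<|\zeta|<\rho$, the isomorphism \eqref{eq:compare} identifies the module of the pair with the sum of the modules of its roots. Let $V_p$ be the direct sum of the modules of the pairs with $|\zeta|\le\rho/2$ and of all remaining roots. It is the direct sum of the bars.

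To make a chart around $p_0$, use the presentation of Step~3 for each pair with $|\zeta(p_0)|<\rho$, use one generator and one relation for each other root, and choose branches of the square roots. We check the hypothesis of Lemma~\ref{lem:glue}. A change of branch only changes signs. By Step~4, the generator of a single bar is locally $\pm e_i$ for a fixed $i$, with the same time. Conversely, each $e_i$ is locally either $\pm$ the generator of a single bar, with the same time, or (inside a sector) a signed sum of both generators, at the later of their two times. The lemma now gives the presentation.
\end{proof}

\subsection{Degree zero}

In degree zero the signs used above are not available. We use instead that the branch values of a surface braid can be paired off.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $l=0$]
Let $P$ be a simple surface braid. The theorem of L\"uroth and Clebsch \cite{Clebsch,BE} states that a connected simple branched covering of $\Sp^2$ has a standard system of loops around its branch values with monodromies $t_1,t_1,t_2,t_2,\dots$. It extends to disconnected coverings, since transpositions from different components commute and can first be sorted. So there are disjoint discs, each containing two branch values that exchange the same two roots. Outside the discs the covering is trivial, and we label the roots $z_1,\dots,z_n$.

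Outside the discs, filter the complete graph on $\{0,\dots,n\}$ as follows. Vertex $0$ enters before everything else, vertex $i$ at time $\operatorname{Re}z_i$, edge $0i$ at time $\operatorname{Im}z_i$, and edge $ij$ at the later of the times of $0i$ and $0j$. Here and below, a large constant is added to all edge times, which translates the diagram. The diagram is then $\{z_1,\dots,z_n\}$.

Let $D$ be one of the discs, and say that it involves $z_1,z_2=m\pm\zeta$. Let $K$ be the product of $\R$ with a tripod whose legs are half-lines labelled $01$, $02$, $12$. A point of $K$ has coordinates $x\in\R$ and $y\ge0$ on one leg. It filters the triangle $012$: vertices $1$ and $2$ enter at $\operatorname{Re}m+x$ and $\operatorname{Re}m-x$, the edge named by the leg at $\operatorname{Im}m-y$, and the other two edges at $\operatorname{Im}m+y$. By the elder rule the diagram is $m\pm\tilde\zeta$, where
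\[
\tilde\zeta=x-iy\ \text{ on leg }01,\qquad \tilde\zeta=x+iy\ \text{ on leg }02,\qquad \tilde\zeta=|x|-iy\ \text{ on leg }12.
\]
The winding number of $\tilde\zeta^2$ maps $\pi_1(K\setminus\{0\})$ onto $\Z$, because a loop around the origin in the legs $02$ and $12$ has winding number $\pm1$.

Let $n_1,n_2$ be the winding numbers of $\zeta^2$ around the two branch values in $D$. On $\partial D$ our filtration gives a loop in $K\setminus\{0\}$ with $\tilde\zeta^2=\zeta^2$, so this loop has winding number $n_1+n_2$. Write its class as $u_1u_2$, where $u_1$ has winding number $n_1$; then $u_2$ has winding number $n_2$. Extend the loop over the complement in $D$ of two small discs around the branch values, with $u_1$ and $u_2$ on their boundaries, and cone off on the small discs. Now $\tilde\zeta^2$ and $\zeta^2$ have the same zeros, with the same winding numbers, and agree on $\partial D$. Hence $\tilde\zeta^2=e^{2\lambda}\zeta^2$ away from the zeros, with $\lambda=0$ on $\partial D$.

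Apply the isotopy of Lemma~\ref{lem:twist} to all the roots over $D$. Filter the triangle $012$ by the map $D\to K$, and the rest of the graph by the previous rule, using the new positions of $z_3,\dots,z_n$. Doing this for each disc gives a continuous filtration whose $0$-vineyard is isotopic to $P$, and Proposition~\ref{prop:realize} applies.

A classical closed braid is a product of standard generators and their inverses. It therefore extends over each hemisphere of $\Sp^2$, with one branch value for each factor. We restrict the resulting filtered graph to the equator and apply Proposition~\ref{prop:realize} there.
\end{proof}

Corollary~\ref{cor:links} follows from Theorems~\ref{thm:main}, \ref{thm:kamada} and~\ref{thm:HLM}, with $e=3$ and $e=4$.

\section{The cusp obstruction}

\subsection{Pairs of filtrations}

A \emph{filtration} of $\F^n$ is a function $\beta\colon\F^n\setminus\{0\}\to\R$ such that every $\{\beta\le t\}\cup\{0\}$ is a subspace. Let $Y_n$ be the space of pairs $y=(\beta,\delta)$ of filtrations, with the supremum metric. Every pair has an \emph{adapted basis} $v_1,\dots,v_n$, which means that each subspace of either filtration is spanned by some of the $v_j$. The \emph{diagram} $\pi(y)=\{\beta(v_j)+i\delta(v_j)\}\in\Sym^n$ classifies $y$ up to $\GL_n(\F)$.

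\begin{lemma}[The points in a rectangle]\label{lem:rect}
Let $R$ be a closed axis-parallel rectangle above the diagonal, and consider a vineyard. Over the parameters whose diagram misses $\partial R$ there is a local system $\gr_R$ of vector spaces, with a continuously varying pair of filtrations, whose diagram is the part of the vineyard in $R$. Moving the sides of $R$ without meeting the diagram does not change $\gr_R$. The same holds over $Y_n$, for any axis-parallel rectangle, and $\GL_n$-equivariantly.
\end{lemma}

This is the vector space behind the rectangle measure of \cite{CSGO}; compare \cite{CB}. The proof is in Appendix~\ref{app}. We write $\gr_z$ when $R$ is a small rectangle around $z$. The automorphisms of $y$ that act trivially on all $\gr_z$ are unitriangular in a suitably ordered adapted basis. Over $\F_q$, with $q$ prime, they therefore form a $q$-group.

\begin{proposition}[The link of the cusp]\label{prop:link}
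Let $\F$ be a prime field. There is no continuous map $\sigma\colon\Sp^3\to Y_3$ such that $\pi\circ\sigma$ is isotopic to the braid $z^3+az+b$ over $\Sp^3\subset\C^2$.
\end{proposition}

\begin{proof}
Suppose that $\sigma$ exists. We attach a homology class to $\sigma$, and show that the class of an explicit family on another $3$-manifold is a multiple of it. The first class vanishes in $H_3(\GL_3)$ and the second does not.

Let $U\subset\Sym^3$ consist of the cubics with roots $z_1,z_2=m\pm\zeta$ and $z_3$ such that $10|\zeta|<|m-z_3|$. The pair $\{z_1,z_2\}$ and the vector $m-z_3$ give a homeomorphism
\[
(U,\,U\cap\Conf_3)\cong(\Sym^2,\Conf_2)\times\Sp^1\times\R.
\]
For $y\in\pi^{-1}(U)$, the square $R$ of side $|m-z_3|$ centred at $m$ contains $z_1,z_2$ but not $z_3$. We put
\[
W=\gr_R\otimes\Lambda(m-z_3).
\]
This is a rank two local system with a pair of filtrations.

Let $N_1\subset\Sp^3$ be a thin solid torus around the trefoil $4a^3+27b^2=0$, and let $N_0$ be the closure of its complement. Then:
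\begin{itemize}
\item[$(*)$] $\pi\circ\sigma$ is homotopic to $z^3+az+b$ through maps that send $N_0$ into $\Conf_3$ and $N_1$ into $U$.
\end{itemize}
We use only this property, and it survives small perturbations of $\sigma$.

\step{1}{reduction to a finite field} Let $\F=\Q$. A filtration has values $t_1\le t_2\le t_3$, counted with multiplicity. Its subspace of dimension $j$ is defined, and locally constant, where $t_j<t_{j+1}$. For small $\varepsilon>0$, keep $t_1$ and replace each gap $t_{j+1}-t_j$ by $\max(t_{j+1}-t_j-\varepsilon,0)$, in both filtrations. The perturbed map satisfies $(*)$. Locally it uses two fixed flags, so by compactness it uses finitely many subspaces. For a large prime $q$, reduction modulo $q$ preserves the dimensions of these subspaces and of their pairwise intersections. It gives a continuous map with the same diagrams. So we may assume $\F=\F_q$ with $q$ prime. From now on homology has coefficients in $\Z[1/q]$ unless stated otherwise.

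\step{2}{framed families} Let $y\in Y_n$ with $P=\pi(y)\in\Conf_n$. A \emph{framing} of $y$ is a choice of a nonzero vector in each line $\gr_z\otimes\Lambda(P'(z))$. The framed pairs form a covering space $\hat Y_n$ of $\pi^{-1}(\Conf_n)$. For $n=2$, a framing $v_1\otimes[r_1],\,v_2\otimes[r_2]$ has $r_2/r_1=\pm i$, and it defines the volume element
\[
\omega=\frac{r_2}{i\,r_1}\;v_1\wedge v_2,
\]
where $v_1,v_2$ are lifted to an adapted basis. It does not depend on the lifts, on the signs of $r_1,r_2$, or on the order of the two roots, and it is locally constant on $\hat Y_2$.

Over $U$, continuation along a segment identifies $\Lambda(z_j-z_3)$ with $\Lambda(m-z_3)$ for $j=1,2$. So over $U\cap\Conf_3$ a framing of $y$ is the same as a framing of $W$ together with a nonzero $v\in\gr_{z_3}\otimes\Lambda(P'(z_3))$. Let $\hat Y_U$ be the space of triples $(y,v,\omega)$ with $y\in\pi^{-1}(U)$, $v$ as above, and $0\ne\omega\in\det W$. The part of $\hat Y_3$ over $U$ maps to $\hat Y_U$.

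Write $E\hq G=(E\times EG)/G$ for the Borel construction, and put
\[
\mathcal A=\hat Y_3\hq\GL_3,\qquad \mathcal B=\hat Y_U\hq\GL_3,\qquad \mathcal C=\hat Y_2\hq\GL_2,\qquad \mathcal D=\bigl(Y_2\times(\det\F^2\setminus\{0\})\bigr)\hq\GL_2 .
\]
Since $Y_2$ is contractible, $\mathcal D\simeq B\SL_2(\F_q)$. The volume element defines a map $\mathcal C\to\mathcal D$. Let $\mathcal A_U$ be the part of $\mathcal A$ over $U$, and let $\mathcal Y$ be the double mapping cylinder of $\mathcal A\leftarrow\mathcal A_U\to\mathcal B$. Pairs of these spaces are formed with mapping cylinders.

Let $N=N_0\cup N_1$ be a closed oriented $3$-manifold, split into a solid torus $N_1$ and its exterior. A \emph{framed family} on $N$ is a rank three local system with a continuous pair of filtrations, whose diagram lies in $\Conf_3$ over $N_0$ and in $U$ over $N_1$, together with a continuous framing over $N_0$ whose $v$ and $\omega$ extend over $N_1$. It defines a map $N\to\mathcal Y$, and hence a class $[N]\in H_3(\mathcal Y)$. The composite $N\to\mathcal Y\to B\GL_3$ classifies the local system. Let $\deg N\in\Z$ be the degree of
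\[
(\arg\zeta^2,\ \arg(m-z_3))\colon\partial N_1\to\Sp^1\times\Sp^1 .
\]

\step{3}{the class of a framed family} We use the following consequence of the Leray spectral sequence. Suppose that an equivariant map between locally polyhedral actions of finite groups induces a homeomorphism of orbit spaces, and maps each stabilizer onto the corresponding stabilizer with a $q$-group as kernel. Then it induces an isomorphism on the homology of the Borel constructions.

Any two framings of $y$ differ by an automorphism of $y$, and the stabilizer of a framed pair is a $q$-group. So $\mathcal A\to\Conf_3$, $\mathcal A_U\to U\cap\Conf_3$ and $\mathcal C\to\Conf_2$ are homology isomorphisms. Next, adjoin a basis of $W$ to the points of $\hat Y_U$ and let $\GL_3\times\GL_2$ act. This does not change $\mathcal B$ up to homotopy, and passing from $y$ to $W$ now gives a map
\[
(\mathcal B,\mathcal A_U)\to(\mathcal D,\mathcal C)\times\Sp^1\times\R .
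\]
On orbit spaces this is the homeomorphism above. An adapted basis splits $y$ as $\gr_R\oplus\gr_{z_3}$. So the stabilizer of $(y,v,\omega)$ maps onto the automorphisms of $W$ of determinant one, and the kernel is a $q$-group. Hence this map too is a homology isomorphism.

The space $\Conf_3$ is homotopy equivalent to the trefoil complement, so $H_3(\mathcal A)=0$. The group $\SL_2(\F_q)$ is generated by elements of order $q$, and its Sylow subgroups for the other primes are cyclic or generalized quaternion. So $H_1(\mathcal D)=H_2(\mathcal D)=0$, and $H_2(\mathcal D,\mathcal C)\cong H_1(\Conf_2)=\Z[1/q]$. Excision and the K\"unneth formula give an injection
\begin{equation}\label{eq:inject}
H_3(\mathcal Y)\hookrightarrow H_3(\mathcal Y,\mathcal A)\cong H_3(\mathcal B,\mathcal A_U)\cong H_3(\mathcal D,\mathcal C)\oplus\Z[1/q].
\end{equation}
Taking boundaries shows that the second component of $[N]$ is $\deg N$. The first component is the image of the fundamental class of $(N_1,\partial N_1)$ in $H_3(\mathcal D,\mathcal C)$.

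Suppose that $W$ is trivial over $N_1$. Then the map to $(\mathcal D,\mathcal C)$ factors through the pair $(Y_2\times(\det\F^2\setminus\{0\}),\hat Y_2)$, whose third homology is $H_2(\hat Y_2)$. A filtration of $\F^2$ is given by its mean value and a point of a star with $q+1$ legs. So $\pi^{-1}(\Conf_2)$ is homotopy equivalent to a complete bipartite graph, and its covering $\hat Y_2$ has $H_2=0$. We conclude:
\begin{equation}\label{eq:class}
\text{if $W$ is trivial over $N_1$, then \eqref{eq:inject} sends $[N]$ to $(0,\deg N)$.}
\end{equation}

\step{4}{$\sigma$ is a framed family with trivial $W$} Along the trefoil the roots of $z^3+az+b$ are $t,t,-2t$, where $t$ winds once around the origin. Along a meridian, $\zeta^2$ has winding number $\pm1$ and $m-z_3$ has winding number $0$. By $(*)$ the same winding numbers hold for $\sigma$, so its degree is $\pm1$.

Let $E$ be the space of pairs $(p,z)$, where $z$ is any root over $p\in N_0$, or the root $z_3$ over $p\in N_1$. The total space of $z^3+az+b$ over $\Sp^3$ is a $3$-sphere with coordinates $(z,a)$. By $(*)$, $E$ is the exterior of the knot $3z^2+a=0$ in this sphere. So $H_1(E;\Z)$ is generated by the loop that follows $z_1$ twice around a meridian of $N_1$.

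Along this loop $P'(z_1)=2\zeta(z_1-z_3)$ winds once, so $\Lambda(P'(z))$ has holonomy $-1$. Going once around the meridian takes $v_1\in\gr_{z_1}$ to some $v_2\in\gr_{z_2}$, and $v_2$ to $cv_1$, where $c$ is the holonomy of $\gr_z$ along the loop. Thus $v_1\wedge v_2$ is multiplied by $-c$. But $\gr_R$ extends over the meridian disc, so $c=-1$. Therefore $\gr_z\otimes\Lambda(P'(z))$ is trivial on $E$. A nonzero section gives a framing over $N_0$ and the vector $v$ over $N_1$. The volume element extends over $N_1$ because $\pi_1(\partial N_1)\to\pi_1(N_1)$ is onto.

Let $g\in\GL_2$ be the holonomy of $W$ along the core of $N_1$. Trivialize $W$ over a meridian disc. The meridian becomes a loop in $\hat Y_2$, and sliding it once along $\partial N_1$ shows that its class $\tau\in H_1(\hat Y_2;\Z)$ is fixed by $g$. The winding number of $\zeta^2$ on $\tau$ is $\pm1$. This number is also the intersection number of $\tau$ with the hypersurface on which $\zeta^2$ is a negative multiple of $i$.

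On that hypersurface one root has the smaller $\beta$ and the other has the smaller $\delta$. So the two filtrations single out two different lines, and a framing amounts to a nonzero vector on each. The components of the hypersurface thus correspond to the bases of $\F^2$, and $\GL_2$ permutes them freely. The intersection number of $\tau$ with a component is constant on each orbit of $\langle g\rangle$. Hence the order of $g$ divides $1$, and $W$ is trivial.

By \eqref{eq:class}, the class $[\Sp^3]$ is sent to $(0,\pm1)$. So \emph{every} framed family with trivial $W$ has $[N]=\pm(\deg N)[\Sp^3]$. The rank three local system of $\sigma$ is constant. It follows that every such $[N]$ maps to zero in $H_3(\GL_3(\F_q))$.

\step{5}{a second framed family} Let
\[
\tilde N=\{X\in\C^3: X_1^2+X_2^2+X_3^2=0,\ |X|=1\}.
\]
The real and imaginary parts of $X$ are orthogonal and of equal length, so $\tilde N\cong\mathrm{SO}(3)$. The group $A_4\subset\mathrm{SO}(3)$ of cyclic permutations and even sign changes acts freely on $\tilde N$. The quotient is $N=\Sp^3/\Gamma$, where $\Gamma\subset\mathrm{SU}(2)$ is the binary tetrahedral group.

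With indices modulo $3$, define $z_j(X)$ by $\sum z_j=0$ and $z_{j+1}-z_{j+2}=X_j^2$. Give $\F^3$ the pair of filtrations for which the standard basis is adapted and $e_j$ lies at $z_j$. Let $A_4$ act on $\F^3$ by its integer matrices. Since $P'(z_j)=-X_{j+1}^2X_{j+2}^2$, the vectors
\[
e_j\otimes[\,iX_{j+1}X_{j+2}\,]
\]
form a framing wherever all $X_j\ne0$. The filtrations and the framing are $A_4$-equivariant, so they descend to $N$.

The set $X_1X_2X_3=0$ consists of six circles, which $A_4$ permutes transitively. Let $N_1$ be a thin neighbourhood of their image in $N$. The circle $X_3=0$, $X_2=iX_1$ has stabilizer generated by $\mathrm{diag}(-1,-1,1)$. Near this circle $m-z_3=X_1^2+X_3^2/2$; let $\kappa$ be its square root close to $X_1$. The stabilizer changes the signs of $e_1$, $e_2$ and $\kappa$, so it fixes the basis $e_1\otimes[\kappa],\,e_2\otimes[\kappa]$ of $W$. Hence $W$ is trivial over $N_1$, and the locally constant $\omega$ extends over $N_1$. The vector $v=e_3\otimes[iX_1X_2]$ extends as well. So this is a framed family with trivial $W$.

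\step{6}{its class does not vanish} The fundamental class of $N$ generates $H_3(\Gamma;\Z)$. To contradict Step~4, it suffices to find a subgroup $\Gamma'\subset\Gamma$, of order prime to $q$, for which $H_3(\Gamma';\Z)\to H_3(\GL_3(\F_q);\Z)$ is not zero. For a finite group, $H^4(\,\cdot\,;\Z)$ is naturally dual to $H_3(\,\cdot\,;\Z)$, so we may check this on $H^4$.

Take $\Gamma'$ cyclic of order $3$ if $q\ne3$, and the quaternion group of order $8$ if $q=3$. By Green's theorem \cite{Green}, lifting eigenvalues from $\bar\F_q^{\times}$ to $\C^\times$ and adding them defines a virtual character $\chi$ of $\GL_3(\F_q)$. Its pullback to $\Gamma'$ is the character of $\Gamma'\to\mathrm{SO}(3)$. That representation is the symmetric square of the representation $L$ given by $\Gamma'\subset\mathrm{SU}(2)$, so the Chern class $c_2(\chi)$ pulls back to $4c_2(L)$. Since $\Gamma'$ acts freely on the unit sphere of $L$, the Euler class $c_2(L)$ generates $H^4(\Gamma';\Z)\cong\Z/|\Gamma'|$. As $4$ is nonzero in both $\Z/3$ and $\Z/8$, we have our contradiction.
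\end{proof}

\subsection{Vineyards with a cusp}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
Extending the coefficient field does not change diagrams, so we may work over a prime field. Suppose that a vineyard contains a braid with a cusp. Choose a rectangle $R$ with the triple point of the vineyard in its interior and containing no other point of that diagram. By stability, over a small ball around the centre of the cusp, $R$ contains exactly the three points that come from the cubic factor. The local system $\gr_R$ of Lemma~\ref{lem:rect} is trivial over this ball, so we get a continuous map from the ball to $Y_3$. Restrict it to the image of $\Sp^3$ under $(a,b)\mapsto(t^2a,t^3b)$, for small $t>0$. This substitution only scales the roots, so we contradict Proposition~\ref{prop:link}.

Now suppose that the $0$-vineyard of $f$ over $\Sp^3$ is isotopic to $z^3+az+b$. Let $\lambda>0$ be the least length of a bar. A \emph{leaf} of $f_p$ is a path component of some $\{f_p\le t\}$ that contains no point of smaller value; it is \emph{born} at $t$. There are four leaves, one for each bar of unreduced homology. Let $b_i$ be their birth times, and let $u_{ij}$ be the level at which leaves $i\ne j$ become connected. At time $\max(b_i,b_j)$ the difference of the two leaves involves a newly born bar, so
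\begin{equation}\label{eq:leaves}
u_{ij}\ge\max(b_i,b_j)+\lambda .
\end{equation}

Let $|f_p-f_{p'}|\le\eta<\lambda/10$. Let $C$ be the component of $\{f_{p'}\le b_i+\eta\}$ that contains leaf $i$ of $f_p$. It lies in a component of $\{f_p\le b_i+2\eta\}$, which by \eqref{eq:leaves} contains no other leaf of $f_p$. So $f_{p'}\ge b_i-\eta$ on $C$. By \eqref{eq:leaves} for $f_{p'}$, the set $C$ contains exactly one leaf of $f_{p'}$. This matches the leaves of $f_p$ with those of $f_{p'}$, and changes each $b_i$ and $u_{ij}$ by at most $\eta$. The matchings are compatible for nearby parameters. So the leaves form a covering of $\Sp^3$, which must be trivial, and we can label them continuously.

On the vectors of $\F^4$ with coordinate sum zero, define two filtrations. Let $F_t$ consist of the vectors supported on leaves with $b_i\le t$. Let $K_t$ consist of the vectors that sum to zero on each class of the equivalence relation generated by $u_{ij}\le t$. Then $\tilde H_0(\{f_p\le t\})=F_t/(F_t\cap K_t)$. This module has three bars, so the diagram of $(F,K)$ is the diagram of $f_p$. Again we contradict Proposition~\ref{prop:link}.
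\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
A braid without triple points is a vineyard, by Theorem~\ref{thm:main} applied to any embedding of $B$ in a Euclidean space. For a generic braid, the roots of multiplicity at least $j$ form a manifold of dimension $k+2-2j$. So there are no triple points if $k\le3$. If there is a triple point, then by dimension there is one of multiplicity exactly three. Near it $P$ has a smooth factor $(z-c)^3+a(z-c)+b$, and genericity says that $(a,b)$ is a submersion to $\C^2$. This is a cusp, and Theorem~\ref{thm:cusp} applies.

Finally, if $k\ge4$, choose a smooth map $(a,b)\colon B\to\C^2$ with a transverse zero. A small generic perturbation of $z^3+az+b$ still has a triple point.
\end{proof}

\section{Conclusions and open questions}

The universality found in \cite{CFSW} extends to all generic braids with two or three parameters, and with more parameters it extends exactly as long as no three strands meet. In particular, classifying closed vineyards over the $2$-sphere includes the classification of oriented surface links. In the other direction, Theorem~\ref{thm:cusp} is a local law obeyed by every family of persistence diagrams that comes from functions. Triple points can occur in vineyards, but not in the form that is generic for polynomials.

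We leave three questions open.
\begin{itemize}
\item[-] What is the least ambient dimension in Corollary~\ref{cor:links}? Is every oriented surface link the radial vineyard of a surface in $\R^3$?
\item[-] Which generic braids over $\Sp^3$ are $0$-vineyards? We have shown only that some are not.
\item[-] Which non-generic braids with triple points are vineyards? Constant braids are, and braids with a cusp are not.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{Alexander} J.~W. Alexander. A lemma on systems of knotted curves. \emph{Proc. Nat. Acad. Sci. USA} 9 (1923), 93--95.
\bibitem{Arya} S. Arya, B. Giunti, A. Hickok, L. Kanari, S. McGuire, and K. Turner. Decomposing the persistent homology transform of star-shaped objects. arXiv:2408.14995.
\bibitem{BE} I. Berstein and A.~L. Edmonds. On the construction of branched coverings of low-dimensional manifolds. \emph{Trans. Amer. Math. Soc.} 247 (1979), 87--124.
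\bibitem{CK} J.~S. Carter and S. Kamada. Three-dimensional braids and their descriptions. arXiv:1312.5388.
\bibitem{Cerri} A. Cerri, M. Ethier, and P. Frosini. A study of monodromy in the computation of multidimensional persistence. In \emph{Discrete Geometry for Computer Imagery}, Springer, 2013, 192--202.
\bibitem{Singular} E.~W. Chambers, C. Fillmore, S.~S. Mukherjee, R. Roy, E. Stephenson, and M. Wintraecken. The singular source of vineyard monodromy. arXiv:2607.01046.
\bibitem{CFSW} E.~W. Chambers, C. Fillmore, E. Stephenson, and M. Wintraecken. Braiding vineyards. arXiv:2504.11203.
\bibitem{CSGO} F. Chazal, V. de Silva, M. Glisse, and S. Oudot. \emph{The Structure and Stability of Persistence Modules}. Springer, 2016.
\bibitem{Clebsch} A. Clebsch. Zur Theorie der Riemann'schen Fl\"ache. \emph{Math. Ann.} 6 (1873), 216--230.
\bibitem{CEH} D. Cohen-Steiner, H. Edelsbrunner, and J. Harer. Stability of persistence diagrams. \emph{Discrete Comput. Geom.} 37 (2007), 103--120.
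\bibitem{CEM} D. Cohen-Steiner, H. Edelsbrunner, and D. Morozov. Vines and vineyards by updating persistence in linear time. In \emph{Proc. 22nd Symposium on Computational Geometry}, 2006, 119--126.
\bibitem{CB} W. Crawley-Boevey. Decomposition of pointwise finite-dimensional persistence modules. \emph{J. Algebra Appl.} 14 (2015), 1550066.
\bibitem{EF} J.~B. Etnyre and R. Furukawa. Braided embeddings of contact 3-manifolds in the standard contact 5-sphere. arXiv:1510.03091.
\bibitem{GMN} D. Gaiotto, G.~W. Moore, and A. Neitzke. Spectral networks. \emph{Ann. Henri Poincar\'e} 14 (2013), 1643--1731.
\bibitem{GM} B. Giunti and E. Munch. Canopies: a generalization of vines and vineyards for parameterized persistence. arXiv:2606.23859.
\bibitem{Green} J.~A. Green. The characters of the finite general linear groups. \emph{Trans. Amer. Math. Soc.} 80 (1955), 402--447.
\bibitem{HW} A. Hatcher and J. Wagoner. \emph{Pseudo-isotopies of compact manifolds}. Ast\'erisque 6, 1973.
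\bibitem{Hickok} A. Hickok. Persistence diagram bundles: a multidimensional generalization of vineyards. arXiv:2210.05124.
\bibitem{HLM} H.~M. Hilden, M.~T. Lozano, and J.~M. Montesinos. All three-manifolds are pullbacks of a branched covering $S^3$ to $S^3$. \emph{Trans. Amer. Math. Soc.} 279 (1983), 729--735.
\bibitem{HPW} M. Hull, T. Payne, and T. Weighill. Real tree vineyards have vines. arXiv:2610.20046.
\bibitem{Kamada} S. Kamada. Alexander's and Markov's theorems in dimension four. \emph{Bull. Amer. Math. Soc.} 31 (1994), 64--67.
\bibitem{KamadaBook} S. Kamada. \emph{Braid and Knot Theory in Dimension Four}. American Mathematical Society, 2002.
\bibitem{KS} M. Kapranov and V. Schechtman. Parabolic induction and perverse sheaves on $W\backslash\mathfrak h$. \emph{Adv. Math.}, 2022.
\bibitem{Moreau} J.-J. Moreau. Proximit\'e et dualit\'e dans un espace hilbertien. \emph{Bull. Soc. Math. France} 93 (1965), 273--299.
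\bibitem{Onus} A. Onus, N. Otter, and R. Turkes. Shoving tubes through shapes gives a sufficient and efficient shape statistic. arXiv:2412.18452.
\bibitem{Quillen} D. Quillen. On the cohomology and $K$-theory of the general linear groups over a finite field. \emph{Ann. of Math.} 96 (1972), 552--586.
\end{thebibliography}

\appendix
\section{Omitted proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:twist}}

Where $w=0$, use the identity. Elsewhere put $s_0=|w|^{1/2}$ and $s_1=2\max(|w|,|\tilde w|)^{1/2}$. At time $t$, send the circle of radius $s\le s_1$ about $m$ to the circle of radius $\varrho(s)$, rotating it by the angle $\alpha(s)$. Here $\varrho$ and $\alpha$ are linear on $[0,s_0]$ and on $[s_0,s_1]$. At $0,s_0,s_1$ the function $\varrho$ takes the values $0,\,s_0e^{t\operatorname{Re}\lambda},\,s_1$, and $\alpha$ takes the values $0,\,t\operatorname{Im}\lambda,\,0$. Outside the disc of radius $s_1$, use the identity.

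Since $0<s_0e^{t\operatorname{Re}\lambda}<s_1$, this is a homeomorphism. It moves points by at most $2s_1$, so the family is continuous at the zeros of $w$. At $t=1$ it multiplies $\pm\sqrt w$ by $e^\lambda$.\qed

\subsection{Proof of Lemma~\ref{lem:glue}}

Choose finitely many charts $O$ and continuous functions $\mu_O\colon B\to[0,1]$, supported in $O$, such that at each point some $\mu_O$ equals $1$. For a time $a$ defined near the support of such a function $\mu$, put $a^\mu=T-\mu\,(T-a)$, extended by $T$. Take all generators and relations of all charts, with times $a_g^{\mu_O}$ and $a_r^{\mu_O}$.

For charts $O\neq O'$ and a generator $g'$ of $O'$, cover $\operatorname{supp}\mu_O\cap\operatorname{supp}\mu_{O'}$ by finitely many open sets, on each of which one combination $c$ is valid. Choose functions $\nu$ with values in $[0,1]$, supported in these sets, such that at each point of the intersection some $\nu$ equals $1$. For each set add the relation $g'-c$ at time $a_{g'}^{\nu\mu_O\mu_{O'}}$. This is no earlier than the new times of $g'$ and of the generators in $c$, so we have a presentation.

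Fix $p$ and $t<T$. Every generator present at $(p,t)$ is an element of $V_p(t)$, and every relation present holds there. So the presented group maps to $V_p(t)$. Choose $O$ with $\mu_O(p)=1$. The generators and relations of $O$ have their original times, so the map is onto. Every other generator that is present is equated with a combination of generators of $O$, by a relation with $\nu(p)=1$ that is also present. So the map is injective.\qed

\subsection{Proof of Proposition~\ref{prop:realize}}

Put $s=d-e-1\ge l+3$. After scaling we may assume that $|p|\le\frac1{16}$ on $B$.

\step{1}{a filtered cubical complex} Let $l\ge1$. Replace each generator $g$ by many generators $g_i^+,g_j^-$, with the relations $g_i^++g_j^-$, all at time $a_g$. We may then assume that each relation is a nonempty sum of distinct generators. Number the generators $1,\dots,n_1$ and the relations $1,\dots,n_2$. In $\R^3$ take the strips and combs
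\[
E_g=[2g,2g+1]\times\{0\}\times[0,n_2],\qquad
C_r=\Bigl([2,2n_1+1]\times[1,2]\ \cup\bigcup_{g\in r}[2g,2g+1]\times[0,1]\Bigr)\times\{r\}.
\]
Each comb is a disc, and it meets the strips only in the tips of its teeth. Let $Z$ be the union of all strips and combs. Let $Z_0$ be the union of the lines $\{2g,2g+1\}\times\{0\}\times[0,n_2]$ and the boundaries of the combs with the open tips removed. Let $Z_{p,t}$ be the union of $Z_0$ with the strips and combs whose times are at most $t$.

Relative to $Z_0$, a strip contributes one generator in degree $1$. A comb is a $2$-cell whose boundary runs through all its tips in the same direction. So $H_1(Z_{p,t},Z_0)=V_p(t)\otimes\F$, naturally in $t$.

With $I=[0,1]^{l-1}$, put $Z_0'=(Z_0\times I)\cup(Z\times\partial I)$ and $Z'_{p,t}=Z_0'\cup(Z_{p,t}\times I)$ in $\R^{l+2}$. Then $H_l(Z'_{p,t},Z_0')=V_p(t)\otimes\F$. Let $\Omega\subset\R^{l+2}$ be a large integer box. The set $A=(Z_0'\times[0,1])\cup(\Omega\times\{1\})\subset\R^{l+3}$ is contractible, so
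\[
X_{p,t}=A\cup(Z'_{p,t}\times\{0\})\qquad\text{satisfies}\qquad\tilde H_l(X_{p,t})=V_p(t)\otimes\F\quad(-T\le t<T).
\]
For $l=0$, represent vertex $g$ by the segment $\{g\}\times\{0\}\times[0,n_2]$. Represent the $r$th of the $n_2$ edges, joining $g<g'$, by the path $\bigl((\{g,g'\}\times[0,1])\cup([g,g']\times\{1\})\bigr)\times\{r\}$. Take $T$ larger than all times.

In both cases we have a filtered subcomplex of the unit grid in $\R^s$. Give each cube $\tau$ of the grid its time of entry $a_\tau(p)$, with $a_\tau=T$ for cubes outside the complex. These are continuous functions, only finitely many are distinct, and a face enters no later than a cube. At time $T$ we include the whole sphere $\Sp^s=\R^s\cup\{\infty\}$. The $l$-vineyard of this filtration is $P$.

\step{2}{smooth times} List the distinct time functions as $a_0=T,a_1,\dots,a_u$. For each nonempty $S\subset\{1,\dots,u\}$, the set of $p\in B$ with $\max_{i\in S}a_i(p)<\min_{j\notin S}a_j(p)$ is open in $B$. Choose a smooth $\phi_S\ge0$ on $\R^e$, supported in $|p|<\frac18$, which is positive at $p\in B$ exactly on this set. Put
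\[
\tilde a_i=-\sum_{S\ni i}\phi_S .
\]
Then $\tilde a_0=0$. At $p\in B$, the sets $S$ with $\phi_S(p)>0$ are the proper initial segments of the order of the numbers $a_i(p)$. So $\tilde a_i(p)<\tilde a_j(p)$ if and only if $a_i(p)<a_j(p)$. Piecewise linear interpolation gives a continuous family of increasing homeomorphisms $\psi_p$ with $\psi_p(a_i(p))=\tilde a_i(p)$. Hence the new times give an isotopic vineyard.

\step{3}{a smooth function} Choose a smooth partition of unity on $\R$, indexed by the vertices and edges of the unit grid, as follows. The function of $[j,j+1]$ is supported in that edge, increases to $1$ at the midpoint, and then decreases. The function of $\{j\}$ is supported in $[j-\frac12,j+\frac12]$. For a cube $\tau$, let $\varphi_\tau$ be the product of the functions of its factors, and put
\[
f_p(x)=\sum_\tau\tilde a_\tau(p)\,\varphi_\tau(x).
\]
This is smooth and compactly supported in $\R^e\times\R^s$, so it extends smoothly to $\R^e\times\Sp^s$.

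For $p\in B$, the function $f_p$ equals $\tilde a_\tau(p)$ at the centre of $\tau$, and it does not increase along rays from the centre to $\partial\tau$. In each cube with $\tilde a_\tau(p)>t$, project radially away from the centre, treating the cubes in order of decreasing dimension. This is a deformation retraction of $\{f_p\le t\}$ onto the subcomplex $\{\tilde a_\tau(p)\le t\}$. So $f$ has the vineyard of Step~2.

\step{4}{a convex hypersurface} Put $h(\xi,x)=\varepsilon f_{\xi/2}(x)$, which is supported in $|\xi|<\frac14$. For small $\varepsilon>0$ and each $x$, the map $\xi\mapsto y=\xi-\nabla_\xi h$ is a diffeomorphism of $\R^e$ that preserves this ball. Define
\[
g(y,x)=h(\xi,x)-\tfrac12|\nabla_\xi h(\xi,x)|^2 .
\]
Then $g$ is smooth, is supported in $|y|<\frac14$, and tends to $0$ in $C^\infty$ as $\varepsilon\to0$. Differentiating gives $\nabla_yg(y,x)=\nabla_\xi h(\xi,x)$. Therefore, for small $\varepsilon$, the function
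\[
F_\xi(y,x)=\tfrac12|y-\xi|^2+g(y,x)
\]
is strictly convex in $y$. Its minimum is attained at $y=\xi-\nabla_\xi h(\xi,x)$, and equals $h(\xi,x)$. We also assume $|g|<\frac18$.

Regard $\Sp^s$ as the unit sphere in $\R^{s+1}$, and put
\[
\M=\Bigl\{\bigl(y,\ \sqrt{1-\tfrac12|y|^2+g(y,x)}\;x\bigr):\ |y|\le\sqrt2,\ x\in\Sp^s\Bigr\}\subset\R^e\times\R^{s+1}=\R^d .
\]
This is a $C^\infty$-small perturbation of an ellipsoid, so it is smooth and strictly convex. The squared distance from $(p,0)$ to the displayed point is
\[
F_{2p}(y,x)+1-|p|^2 .
\]
Up to a continuous family of increasing reparametrizations, the radial vineyard is therefore the vineyard of $F_\xi$ on $\M$, where $\xi=2p$ and $|\xi|\le\frac18$.

For $t\le\frac14$, the set $\{F_\xi\le t\}$ lies in $|y|<\sqrt2$ and has convex fibres over $\{x:h(\xi,x)\le t\}$. Moving $y$ linearly to the minimum of each fibre is a deformation retraction onto a copy of $\{\varepsilon f_p\le t\}$, compatible with inclusions.

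For $t\ge\frac14$, the sublevel set contains the support of $g$, so it is the part of $\M$ where $|y-\xi|\le\sqrt{2t}$. This is the product of a convex set with $\Sp^s$, with the spheres collapsed over its intersection $\Sigma$ with $\{|y|=\sqrt2\}$. It is homotopy equivalent to the join $\Sp^s*\Sigma$, and $\Sigma$ is empty, contractible or a sphere. Since $l<s$, it has no reduced homology in degree $l$. So $F_\xi$ and $\varepsilon f_p$ have the same diagram in degree $l$.\qed

\subsection{Proof of Lemma~\ref{lem:rect}}

Let $R=[\beta_1,\beta_2]\times[\delta_1,\delta_2]$, and let $V$ be a persistence module. Let $K(\beta,\delta)$ consist of the elements in the image of $V(\beta)\to V(\delta_1)$ that vanish in $V(\delta)$. Put
\[
\gr_RV=K(\beta_2,\delta_2)/K(\beta_1,\delta_2),
\]
and filter this space by the images of $K(\beta,\delta_2)$ and of $K(\beta_2,\delta)$. If the diagram misses $\partial R$, an interval decomposition of $V$ gives an adapted basis of $\gr_RV$, indexed by the points in $R$.

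Raising any of the four coordinates of $R$ induces a natural map. It sends each bar that lies in both rectangles to itself, and the others to zero. So it is an isomorphism when the two rectangles contain the same points.

If $|f_p-f_{p'}|\le\eta$, the inclusions of sublevel sets induce a map $\gr_RV_p\to\gr_{R+(\eta,\eta)}V_{p'}$. For small $\eta$ the target is identified with $\gr_RV_{p'}$ as above. Inclusions compose, so for nearby parameters these maps are compatible, and the map for $p=p'$ is the identity. They are therefore isomorphisms and define a local system. They raise filtration values by at most $\eta$, and so do their inverses. Hence the filtrations vary continuously.

For $(\beta,\delta)\in Y_n$, apply the same construction to the module $t\mapsto\{\beta\le t\}/\{\delta\le t-C\}$, where $C$ is a large constant and the rectangle is translated accordingly. The identity of $\F^n$ takes the place of the inclusions.\qed

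\end{document}
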